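\documentclass[12pt,centertags,oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem*{assumption}{Semisimplicity Assumption (S)}

\newcommand{\supp}{{\rm supp}}
\newcommand{\dist}{\mathop{\mathrm{dist}}\nolimits}
\newcommand{\diam}{\mathop{\mathrm{diam}}\nolimits}
\newcommand{\osc}{\mathop{\mathrm{osc}}\nolimits}
\newcommand{\ddc}{{\rm dd^c}}
\renewcommand{\d}{{\rm d}}
\newcommand{\htop}{h_{\rm top}}
\newcommand{\vep}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
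\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Cn}{\mathcal{C}_n}

\title[Hyperbolic measures of maximal entropy]{Structure of hyperbolic measures of maximal entropy for projective automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The equidistribution theorems for saddle periodic points in several complex variables assume that one dynamical degree exceeds all the others. This condition forces the measures of maximal entropy to be hyperbolic. We prove a converse for automorphisms of projective manifolds of any dimension which act semisimply on divisor classes: every ergodic hyperbolic measure of maximal entropy comes from an automorphism with a dominant dynamical degree, through a fibration with rationally connected fibres. In particular, Guedj's question on invariant fibrations has a positive answer for these automorphisms as soon as one such measure is Zariski dense.
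\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bedford, Lyubich, and Smillie \cite{BLS93} proved that the saddle periodic points of a complex H\'enon map are distributed according to its measure of maximal entropy. Their theorem was extended by Dujardin \cite{Duj04} to H\'enon-like maps in dimension two, by Dinh-Sibony \cite{DS16} to regular automorphisms of $\C^k$, and by Luo-Zhou \cite{LZ25} to H\'enon-like maps in any dimension. More recently, de Th\'elin-Dinh-Kaufmann \cite{dTDK26} obtained a speed of convergence for H\'enon maps, and Luo-Zhou \cite{LZ26a,LZ26b} treated K\"ahler automorphisms with simple action on cohomology and several classes of meromorphic maps.

All these maps have a dynamical degree which is strictly larger than the other ones. In \cite{LZ25}, this is the Main Assumption. Its link with hyperbolicity is a theorem of de Th\'elin \cite{dT08}: for an automorphism of a compact K\"ahler manifold with such a degree, no measure of maximal entropy has a zero Lyapunov exponent.

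Is the condition on the degrees necessary for hyperbolicity? Taken literally, it is not. The proofs in \cite{DS16,LZ25} lift the map to a Grassmannian bundle, and lift the equilibrium measure along its stable or unstable directions. For a surface automorphism, these \emph{Oseledec measures} are hyperbolic and have maximal entropy, although the lifted map has two equal maximal degrees. We show in this paper that, under a semisimplicity assumption, extensions of this kind are the only exceptions.

The problem is related to a question of Guedj \cite[p.~103]{Gue10}, who asked whether a map with no dominant degree must preserve a fibration. The answer is negative for rational maps and for pseudo-automorphisms \cite{BCK14,KPR16}. For automorphisms, our theorem constructs the fibration from a single hyperbolic measure.

Let $X$ be a connected complex projective manifold of dimension $k$ and let $f$ be an automorphism of $X$. The \emph{dynamical degree} $d_s$ is the spectral radius of $f^*$ on $H^{s,s}(X,\C)$. The sequence $d_0,\dots,d_k$ is log-concave. Define $d:=\max_s d_s$, so that $\htop(f)=\log d$ by \cite{Gro03,Yom87}. We say that $f$ is \emph{cohomologically hyperbolic} if exactly one of the $d_s$ equals $d$. An ergodic invariant probability measure is \emph{hyperbolic} if it has no zero Lyapunov exponent, and \emph{Zariski dense} if its support is. Denote by $N^1(X)$ the real vector space of numerical classes of divisors.

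\begin{assumption}
Some ample class in $N^1(X)$ is a sum of eigenvectors of $f^*$ in $N^1(X)\otimes\C$.
\end{assumption}

This holds whenever $f^*$ is diagonalizable on $N^1(X)\otimes \C$, for instance for all automorphisms of positive entropy of projective surfaces and of projective hyperk\"ahler manifolds. It is inherited by products, invariant submanifolds, blow-ups along invariant centres, and lifts to Grassmannian bundles. It allows any number of maximal dynamical degrees. Here is the main result.

\begin{theorem}\label{thm:main}
Let $f$ be an automorphism of $X$ of positive entropy satisfying {\rm (S)}, and let $\mu$ be an ergodic hyperbolic measure of maximal entropy. Let $Z$ be an irreducible component of the Zariski closure of $\supp(\mu)$, and let $m$ be its period. Then there are a projective manifold $Y$, an automorphism $g$ of $Y$, and a dominant rational map $\pi:Z\dashrightarrow Y$ with $\pi\circ f^m=g\circ\pi$, such that:
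\begin{enumerate}
\item $g$ is cohomologically hyperbolic, $\htop(g)=m\log d$, and $\pi_*(m\mu|_Z)$ is a measure of maximal entropy of $g$;
\item the general fibres of $\pi$ are rationally connected (possibly points);
\item if $Z=X$, exactly $k-\dim Y+1$ dynamical degrees of $f$ are equal to $d$.
\end{enumerate}
\end{theorem}

Recall that $f$ is \emph{primitive} if it preserves no rational fibration $X\dashrightarrow Y$ with $0<\dim Y<k$. We obtain the following converse to de Th\'elin's theorem.

\begin{corollary}\label{cor:main}
Let $f$ and $\mu$ be as in Theorem \ref{thm:main}, with $\mu$ Zariski dense. Then $f$ is cohomologically hyperbolic in each of the following cases:
\begin{enumerate}
\item $f$ is primitive;
\item $X$ is not uniruled;
\item $\mu$ is the only measure of maximal entropy.
\end{enumerate}
\end{corollary}

Thus, under (S), a dominant degree is necessary for the picture established in the works above: a unique measure of maximal entropy, which is hyperbolic and Zariski dense. We do not know whether (S) or the projectivity can be removed. Our method also says nothing about Guedj's question when all measures of maximal entropy have a zero exponent.

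We now describe the proof. Suppose that $\mu$ is Zariski dense and that $f$ is not cohomologically hyperbolic. Let $H$ be an ample class given by (S). The central step is to bound the Seshadri constants of
\[
A_R:=(f^{-R})^*H+H+(f^R)^*H
\]
independently of $R$, although the volume of $A_R$ grows exponentially. This produces a covering family of curves whose iterates have bounded degree, and the fibration contracts these curves.

To get the bound, we construct an algebraic curve $\Cn$ of degree and genus $O(d^n)$ which follows, for $n$ iterations, at least $cd^n$ typical orbits of $\mu$. Since two consecutive degrees are equal, $\Cn$ carries a harmonic function with a logarithmic pole for each of these orbits, and of size $O(n)$ away from its poles. Its differential defines a flat metric with $O(d^n)$ cone points. A gradient line starting at a pole leaves about $n$ nested unstable plaques within length $O(n)$. So there are about $n$ times more exits than cone points, and a typical exit is the centre of a large flat disc. An iterate of $f$ maps this disc to a holomorphic disc in $X$ which has area $O(r)$, is not small, and contains a fixed segment squeezed into a ball of radius $e^{-cr}$. Such discs cannot exist near points with a large Seshadri constant.

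Several ingredients come from earlier work. The count of orbits must be exact up to a constant, and we get it from the coding of Sarig \cite{Sar13} and Ben Ovadia \cite{BO18}. This coding was used by Luo-Zhou \cite{LZ26a,LZ26b} to count periodic points of holomorphic maps. The principle that curves whose genus is comparable to their degree contain many discs underlies the laminarity criteria of Dujardin \cite{Duj03} and de Th\'elin \cite{dT04}. Siu's inequality was applied to dynamical degrees by Dang \cite{Dan20} and by Xie \cite{Xie25}, who characterized cohomological hyperbolicity by the existence of a big class of the form $f^*\alpha-\alpha$. The new point is the passage from Lyapunov exponents to Seshadri constants.

Section \ref{sec:auto} contains preliminaries and examples. In Section \ref{sec:plaques}, we count unstable plaques. The Seshadri constants are bounded in Section \ref{sec:sesh}, and the proof of the main theorem is completed in Section \ref{sec:main}.

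\section{Automorphisms of projective manifolds}\label{sec:auto}

In this section, we fix the notation and collect the consequences of (S) which will be needed.

\subsection{Preliminaries on dynamical degrees}

The sums of eigenvectors form the kernel of $Q(f^*)$, where $Q$ is the square-free part of the characteristic polynomial of $f^*$. This subspace is rational. Hence, under (S), we can fix a very ample divisor $H$ whose class is
\[
H=\sum_\lambda e_\lambda \qquad\text{with}\qquad f^*e_\lambda=\lambda e_\lambda .
\]
We embed $X$ in a projective space by $H$ and denote by $\omega$ the Fubini-Study form in the class $H$. For $j\in\Z$, define $H_j:=(f^j)^*H$ and $\omega_j:=(f^j)^*\omega$. We normalize $\ddc$ by $\ddc\log|z|=\delta_0$. Note that $f^{-1}$ and the iterates of $f$ also satisfy (S).

\begin{lemma}\label{lem:degrees}
There is a constant $C>0$ such that, for all integers $j_1\leq\dots\leq j_k$, $j\geq 0$, and $0\leq s\leq k$,
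\[
H_{j_1}\cdots H_{j_k}\leq Cd^{\,j_k-j_1}\qquad\text{and}\qquad H^{k-s}\cdot H_j^s\geq C^{-1}d_s^{\,j}.
\]
\end{lemma}

\begin{proof}
The first product is a sum of terms $\lambda_1^{j_1}\cdots\lambda_k^{j_k}\,e_{\lambda_1}\cdots e_{\lambda_k}$. Consider a non-zero term and put $\xi_s:=\lambda_s\cdots\lambda_k$. Then $e_{\lambda_s}\cdots e_{\lambda_k}$ is an eigenvector of $f^*$ with eigenvalue $\xi_s$. So $|\xi_s|\leq d$ and $\xi_1=1$. The first inequality follows from
\[
\lambda_1^{j_1}\cdots\lambda_k^{j_k}=\xi_1^{j_1}\prod_{s\geq 2}\xi_s^{\,j_s-j_{s-1}}.
\]
For the second one, we bound smooth forms by multiples of powers of $\omega$. This shows that the norm of $(f^j)^*$ on $H^{s,s}(X,\C)$ is at most a constant times $H^{k-s}\cdot H_j^s$. This norm is at least $d_s^{\,j}$.
\end{proof}

An ergodic Zariski dense measure gives no mass to proper subvarieties. Indeed, take an irreducible subvariety of positive mass and of minimal dimension. Its iterates have the same mass, and two distinct iterates meet in a null set. So it is periodic, and its orbit has full measure by ergodicity. It is therefore equal to $X$.

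\subsection{Neutral subvarieties}

The notions of this subsection, as well as (S), make sense for automorphisms of singular projective varieties.

\begin{definition}\rm
An irreducible subvariety $F$ of dimension $q$ is \emph{neutral} if $q=0$ or if the sequence $H_j\cdot H^{q-1}\cdot F$, $j\in\Z$, is bounded.
\end{definition}

This does not depend on the ample class $H$. If $F$ is neutral, the ample integral classes $H_j|_F$ take finitely many values in $N^1(F)$. They satisfy a linear recurrence which can be solved in both directions, so they form a periodic sequence.

\begin{lemma}\label{lem:entropy}
Let $\pi:(X,f)\to (Y,g)$ be an equivariant surjective morphism of projective varieties and let $\mu$ be an invariant probability measure on $X$. Suppose that the irreducible components of $\pi^{-1}(y)$ are neutral for $\pi_*\mu$-almost every $y$. Then $h_\mu(f)=h_{\pi_*\mu}(g)$.
\end{lemma}

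\begin{proof}
Let $F$ be neutral of dimension $q$. By Gromov's volume estimate \cite{Gro03}, an $(n,\epsilon)$-separated subset of $F$ has at most $C_\epsilon(H_0+\dots+H_{n-1})^q\cdot F=O(n^q)$ points. So $\htop(f,\pi^{-1}(y))=0$ for almost every $y$. By Ledrappier-Walters \cite{LW77}, $h_\mu(f)-h_{\pi_*\mu}(g)$ is at most the integral of this quantity against $\pi_*\mu$.
\end{proof}

We will use the functorial resolution of singularities \cite[Chapter 3]{Kol07}. It is a sequence of blow-ups whose centres are invariant under all automorphisms, and it is an isomorphism over the smooth locus.

\begin{lemma}\label{lem:modif}
Let $(Z,f)$ satisfy {\rm (S)}. Let $\tau:(Z',f')\to(Z,f)$ be either the functorial resolution or an equivariant birational morphism between projective manifolds. Then $f'$ satisfies {\rm (S)}, and $\tau$ preserves the entropy of every invariant measure.
\end{lemma}

\begin{proof}
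In both cases there is a $\tau$-ample divisor $G$ which is periodic under $f'$: take a suitable combination of the exceptional divisors. For $a$ large, $H':=a\tau^*H+G$ is ample and is a sum of eigenvectors. The restrictions of $(f'^j)^*H'$ to a fibre of $\tau$ form a periodic sequence, so Lemma \ref{lem:entropy} applies.
\end{proof}

The first example below shows that fibres of positive dimension do occur in Theorem \ref{thm:main}. The second one shows that hyperbolicity is needed.

\begin{example}\rm
Let $g$ be an automorphism of entropy $\log d>0$ of a projective K3 surface $Y$ of Picard number two. Its equilibrium measure is Zariski dense, with exponents $\pm\chi\neq0$. Let $f$ be the lift of $g$ to the bundle $X$ of tangent lines of $Y$. It satisfies (S) and its dynamical degrees are $1,d,d,1$. The unstable Oseledec measure has entropy $\log d$ and exponents $\chi,-\chi,-2\chi$. It is Zariski dense. Otherwise its Zariski closure would be an invariant divisor. As $g^*$ fixes no non-zero divisor class, this divisor would be defined by a holomorphic symmetric differential on $Y$, and there is none \cite{Kob80}.
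\end{example}

\begin{example}\rm
Let $X$ be the fourth power of an elliptic curve. Let $f$ be given by a matrix in ${\rm SL}(4,\Z)$ whose characteristic polynomial is the minimal polynomial of a Salem number. Then (S) holds, $X$ is not uniruled, and the Haar measure is the only measure of maximal entropy. Here $d_1=d_2=d_3$, and two exponents vanish.
\end{example}

\section{Unstable plaques}\label{sec:plaques}

In this section, $d>1$ and $\mu$ is an ergodic hyperbolic measure of maximal entropy. Let $T_xX=E_u(x)\oplus E_s(x)$ be its Oseledec splitting and let $p:=\dim E_u$. By Ruelle's inequality, $1\leq p\leq k-1$. We show that the $n$-th iterate of a suitable $p$-dimensional manifold crosses a fixed box at least $cd^n$ times.

\subsection{Symbolic coding and Pesin sets}

For a countable Markov shift $(\Sigma,\sigma)$, let $\Sigma^\#$ be the set of sequences in which some symbol occurs infinitely often in the future and some symbol occurs infinitely often in the past.

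\begin{theorem}[\cite{BO18,Gur70}]\label{thm:coding}
There are a countable Markov shift $(\Sigma,\sigma)$, a H\"older continuous map $\varpi:\Sigma\to X$ with $\varpi\circ\sigma=f\circ\varpi$, and an ergodic measure $\widehat\mu$ with $\varpi_*\widehat\mu=\mu$, such that $\varpi$ is finite-to-one on $\Sigma^\#$. Moreover, there are non-negative numbers $\alpha_a,\alpha'_a$ indexed by the symbols such that every cylinder satisfies
\begin{equation}\label{eq:parry}
\widehat\mu([a_0,\dots,a_n])\leq \alpha_{a_0}\alpha'_{a_n}d^{-n}.
\end{equation}
\end{theorem}

The first assertion is \cite[Theorems 0.1--0.3]{BO18}. Since $\varpi$ preserves the entropy of invariant measures, $\widehat\mu$ is a measure of maximal entropy $\log d$ of an irreducible component of $\Sigma$. Then \eqref{eq:parry} follows from Gurevich's description of such measures.

Fix $\chi>0$ such that all exponents of $\mu$ have modulus larger than $3\chi$. We take $\chi$ so small that, for some $C_0>0$, two sequences which agree on $[-m,m]$ have images at distance at most $C_0e^{-\chi m}$. The next lemma summarizes the Pesin theory that we need.

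\begin{lemma}\label{lem:pesin}
There are a compact set $\Lambda$ with $\mu(\Lambda)>0$, on which $E_u$ is continuous, and a constant $\rho_0>0$ with the following properties.
\begin{enumerate}
\item Suppose $x\in\Lambda\cap f^{-n}(\Lambda)$ and $\dist(f^j(y),f^j(x))\leq\rho_0e^{-\chi\min(|j|,|n-j|)}$ for all $j\in\Z$. Then $y=x$.
\item Let $x_0\in\Lambda$ and let $(v,w)\in\C^p\times\C^{k-p}$ be holomorphic coordinates centred at $x_0$, with $\{w=0\}$ tangent to $E_u(x_0)$. There is $K>0$ such that for every small $\delta>0$ we can find $j_0\geq1$ and a neighbourhood $O$ of $x_0$ for which the following holds. Define
\[
D:=\{\|v\|<\delta,\ \|w\|<\delta\}\qquad\text{and}\qquad\Lambda_0:=\Lambda\cap O.
\]
Let $W$ be a compact complex submanifold of $X$ of dimension $p$ which, in the chart, is a graph close enough to $\{w=0\}$. Then for $x\in\Lambda_0$ and $i\geq0$ with $f^i(x)\in\Lambda_0$, there is an open set $\Omega_i(x)\subset W$ such that $f^i(\Omega_i(x))$ is a graph over $\{\|v\|<\delta\}$ contained in $D$. We have $\Omega_0(x)=W\cap D$ and, for $0\leq j\leq i$,
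\begin{equation}\label{eq:shadow}
\diam f^j(\Omega_i(x))\leq K\delta e^{-\chi(i-j)},\qquad \dist\big(f^j(\Omega_i(x)),f^j(x)\big)\leq K\delta e^{-\chi j}.
\end{equation}
If moreover $j\leq i-j_0$ and $f^j(x)\in\Lambda_0$, then
\begin{equation}\label{eq:nested}
f^j(\Omega_i(x))\subset f^j(\Omega_j(x))\cap\{\|v\|<\delta/2\}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
These are standard consequences of the existence of Pesin charts, see \cite{BP07,KM95}. The charts can be taken holomorphic. In them, $f$ is $\mathcal C^1$-close to a linear map which expands $E_u$ and contracts $E_s$ by a factor at least $e^{2\chi}$. Their sizes and distortions change by at most $e^{\chi/10}$ under $f$. We take for $\Lambda$ a compact set on which these quantities are uniformly controlled and the splitting is continuous.

In (1), the whole orbit of $y$ stays in the charts along the orbit of $x$, so $y=x$.

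In (2), shrink all the charts by a factor equal to a large fixed multiple of $\delta$. Then $W$ is a graph of small slope in the chart at $x$, and we apply the graph transform along the orbit of $x$. The successive graphs have small slope and are contracted by $f^{-1}$. They contain the iterates of the point $W\cap W^s_{\rm loc}(x)$, which approach the orbit of $x$ exponentially fast. When $f^i(x)\in\Lambda_0$, the $i$-th graph crosses $D$, and we define $f^i(\Omega_i(x))$ as its intersection with $D$. This gives \eqref{eq:shadow}. We get \eqref{eq:nested} by taking $j_0$ large, $O$ small, and $W$ close to $\{w=0\}$.
\end{proof}

We call the graphs $f^i(\Omega_i(x))$ \emph{plaques}. They are connected components of $f^i(W)\cap D$. So, for a given $i$, two sets $\Omega_i(x)$ are equal or disjoint.

\subsection{The number of plaques}

We now take $x_0$ in the support of $\mu|_\Lambda$, so that $\mu(\Lambda_0)>0$, and we require $6K\delta\leq\rho_0$.

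\begin{proposition}\label{prop:count}
There are constants $c,\beta>0$ with the following property. Let $\Lambda'\subset\Lambda_0$ be a compact set with $\mu(\Lambda')>\mu(\Lambda_0)/2$. Then for infinitely many $n$ there is a set $Q_n\subset\Lambda_0\cap f^{-n}(\Lambda_0)$ such that:
\begin{enumerate}
\item $\#Q_n\geq cd^n$, and the sets $\Omega_n(x)$, $x\in Q_n$, are pairwise disjoint;
\item each $x\in Q_n$ visits $\Lambda'$ at $N:=\lfloor\beta n\rfloor$ times $i_1<\dots<i_N$ in $[n/3,2n/3]$, with $i_{l+1}-i_l\geq j_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By ergodicity, there is an integer $b$ such that $\mu$-almost every point has exactly $b$ preimages in $\Sigma^\#$. Fix $m$ with $2C_0e^{-\chi m}\leq\rho_0$. Choose a set $\mathcal A\subset\Sigma^\#\cap\varpi^{-1}(\Lambda_0)$ of positive $\widehat\mu$-measure whose elements all agree on $[-m,m]$ and are mapped to points with $b$ preimages in $\Sigma^\#$.

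For infinitely many $n$, we have $\widehat\mu(\mathcal A\cap\sigma^{-n}\mathcal A)\geq\widehat\mu(\mathcal A)^2/2$. Take $\beta:=\mu(\Lambda_0)/(7j_0)$. By the ergodic theorem, the points which fail (2) have measure tending to $0$, and we remove their preimages. By \eqref{eq:parry}, a cylinder on $[-m,n+m]$ which meets $\mathcal A\cap\sigma^{-n}\mathcal A$ has measure $O(d^{-n})$. So we can select at least $c'd^n$ of the remaining sequences, pairwise different on $[-m,n+m]$. The constant $c'>0$ does not depend on $\Lambda'$. It is enough to prove the following claim, and then to keep one point for each plaque.

\medskip
\noindent\textit{\textbf{Claim.}} At most $b$ selected sequences give the same set $\Omega_n$.
\medskip

Let $\hat x,\hat x'$ be selected sequences whose images $x,x'$ satisfy $\Omega_n(x)=\Omega_n(x')$. By \eqref{eq:shadow},
\[
\dist(f^j(x),f^j(x'))\leq 3K\delta e^{-\chi\min(j,n-j)}\qquad\text{for }0\leq j\leq n.
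\]
Let $\hat y$ be equal to $\hat x'$ on $[-m,n+m]$ and to $\hat x$ elsewhere. It belongs to $\Sigma^\#$ and agrees with $\hat x$ on $(-\infty,m]\cup[n-m,\infty)$. Put $y:=\varpi(\hat y)$. The point $f^j(y)$ is within $\frac12\rho_0e^{-\chi\min(|j|,|n-j|)}$ of $f^j(x')$ when $0\leq j\leq n$, and of $f^j(x)$ for the other values of $j$. By Lemma \ref{lem:pesin}(1), $y=x$. Different choices of $\hat x'$ give different preimages $\hat y$ of $x$ in $\Sigma^\#$. The claim follows.
\end{proof}

The next corollary also follows from the inequalities of \cite{dT08}.

\begin{corollary}\label{cor:dp}
We have $d_p=d$.
\end{corollary}

\begin{proof}
Take for $(v,w)$ affine functions on an affine chart of the ambient projective space, and for $W$ a smooth linear section of $X$. Each plaque meets the linear section $\{v=0\}$ transversally. By B\'ezout's inequality, $H^{k-p}\cdot H_n^p\geq cd^n$ for infinitely many $n$.
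\end{proof}

\section{Boundedness of Seshadri constants}\label{sec:sesh}

Let $A$ be an ample class and $y\in X$. The \emph{Seshadri constant} $\vep(A,y)$ is the supremum of the numbers $M$ such that $A-M\mathcal E_y$ is ample on the blow-up of $X$ at $y$, where $\mathcal E_y$ is the exceptional divisor. Recall that $A_R=H_{-R}+H+H_R$. It is represented by the K\"ahler form $\omega^{(R)}:=\omega_{-R}+\omega+\omega_R$. This section is devoted to the following result.

\begin{theorem}\label{thm:sesh}
Let $f$ and $\mu$ be as in Theorem \ref{thm:main}. Suppose that $\mu$ is Zariski dense and that $f$ is not cohomologically hyperbolic. Then there is $M>0$ such that $\vep(A_R,y)\leq M$ for all $R\geq1$ and all $y\in X$.
\end{theorem}

By Corollary \ref{cor:dp} and log-concavity, $d_{p-1}$ or $d_{p+1}$ is equal to $d$. Replacing $f$ by $f^{-1}$ changes $p$ into $k-p$ and $d_s$ into $d_{k-s}$, and leaves $A_R$ unchanged. So we assume in this section that
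\begin{equation}\label{eq:equal}
d_{p-1}=d_p=d.
\end{equation}
As $d_0=1$, we have $p\geq2$.

\subsection{Algebraic curves through the plaques}

Choose $p$ general sections of $H$. They define a linear projection $X\dashrightarrow\P^{p-1}$, which becomes a morphism after blowing up its base locus. Its general fibres are smooth irreducible linear sections of $X$, of class $H^{p-1}$. We may assume that its differential is surjective on $E_u(x)$ at some point $x$ of the support of $\mu|_\Lambda$. By continuity, this then holds on a subset of $\Lambda$ of positive measure. The following lemma is the only place where we use $d_{p-1}=d$.

\begin{lemma}\label{lem:siu}
There are a class $\kappa\in N^1(X)$ and a non-empty Zariski open set $U\subset X$ such that:
\begin{enumerate}
\item the sequence $(f^n)^*\kappa$, $n\geq0$, is bounded;
\item for $x_0\in U$, the fibre $V$ through $x_0$ is smooth, and $(\kappa-H)|_V$ is the class of an effective real divisor $B$ on $V$ whose support avoids $x_0$.
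\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be a smooth fibre and $s:=\dim V=k-p+1$. By Lemma \ref{lem:degrees} and \eqref{eq:equal}, for $j\geq0$,
\[
H_{-j}^s\cdot V=H^s\cdot H_j^{p-1}\geq C^{-1}d^j\qquad\text{and}\qquad H_{-j}^{s-1}\cdot H\cdot V\leq Cd^j.
\]
Siu's inequality \cite[Theorem 2.2.15]{Laz04} says that a difference $L_1-L_2$ of nef divisors on $V$ is big when $L_1^s>sL_1^{s-1}\cdot L_2$. Fix an integer $a>2sC^2$. Then $aH_{-j}-2H$ is big on $V$ for every $j\geq0$.

Put $H^+:=\sum_{|\lambda|>1}e_\lambda$. Since $(f^{-j})^*H^+$ tends to $0$, we can fix $j$ such that $A:=H-a(f^{-j})^*H^+$ is ample. Define
\[
\kappa:=a(f^{-j})^*(H-H^+)\qquad\text{and}\qquad L:=aH_{-j}-2H.
\]
Then (1) holds and $\kappa-H=L+A$.

Some multiple $mL$ has non-zero sections on a Zariski dense set of fibres. So its direct image has positive rank, and $mL$ has a non-zero section over the preimage of an affine open subset of $\P^{p-1}$. Let $U$ be the set of points outside the base locus where this section does not vanish and the fibre is smooth. For $x_0\in U$, the class $L|_V$ is represented by an effective rational divisor avoiding $x_0$. The class $A$ is a positive combination of very ample divisors, which can also be chosen to avoid $x_0$. This proves (2).
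\end{proof}

Since $\mu(U)=1$, we can fix $x_0\in U$ in the support of $\mu|_\Lambda$ such that the fibre $V$ through $x_0$ is transverse to $E_u(x_0)$. Let $B$ be given by the lemma. Choose divisors $G_1,\dots,G_q$ on $X$ which avoid $x_0$ and whose classes form a basis of $N^1(X)$.

We choose the coordinates $(v,w)$ of Lemma \ref{lem:pesin} among affine functions, in such a way that $V=\{v_1=\dots=v_{p-1}=0\}$. Let $H'$ be the hyperplane section $\{v_p=0\}$ of $V$. We take $\delta$ so small that $\overline D$ lies in the chart and avoids the supports of $B,G_1,\dots,G_q$. Finally, let $W$ be a very general linear section of dimension $p$ close to $\{w=0\}$. By Bertini's theorem,
\[
\Cn:=W\cap f^{-n}(V)
\]
is a smooth connected complete intersection curve of class $H^{k-p}\cdot H_n^{p-1}$ for every $n$.

These choices are fixed from now on. We write $\lesssim$ for an inequality up to a constant which may depend on them, but not on $n$, on $\Lambda'$, or on the parameters $R$ and $r$ below. By Lemma \ref{lem:degrees} and the adjunction formula,
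\begin{equation}\label{eq:area}
\int_{\Cn}\omega_i\lesssim d^n\qquad\text{for }0\leq i\leq n,
\end{equation}
\begin{equation}\label{eq:genus}
2\,{\rm genus}(\Cn)-2=\big(K_X+(k-p)H+(p-1)H_n\big)\cdot\Cn\lesssim d^n.
\end{equation}

Let $\Lambda'$, $n$, and $Q_n$ be as in Proposition \ref{prop:count}, with $n$ large. For $x\in Q_n$, the set $\Cn\cap\Omega_n(x)$ is a disc contained in $D$, on which $\zeta:=v_p\circ f^n$ is a coordinate with range $\{|\zeta|<\delta\}$. We denote its centre by $z_x$. These points are pairwise distinct.

\begin{lemma}\label{lem:phi}
There is a function $\phi$ on $\Cn$, harmonic except for finitely many logarithmic poles, such that:
\begin{enumerate}
\item the meromorphic form $\eta:=2\partial\phi$ has $\lesssim d^n$ zeros, counted with multiplicity;
\item $\sup_{\Cn\cap D}\phi\lesssim n$;
\item for $x\in Q_n$, we have $\big|\phi-\log|\zeta|\big|\lesssim n$ on $\Cn\cap\Omega_n(x)$.
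\end{enumerate}
\end{lemma}

\begin{proof}
Choose smooth representatives $\theta(\alpha)$ depending linearly on $\alpha\in N^1(X)$. We have $f^*\theta(\alpha)=\theta(f^*\alpha)+\ddc u(\alpha)$ with $u(\alpha)$ smooth and linear in $\alpha$. Hence
\[
(f^n)^*\theta(\kappa)=\theta\big((f^n)^*\kappa\big)+\ddc S_n,\qquad S_n:=\sum_{j=0}^{n-1}u\big((f^j)^*\kappa\big)\circ f^{n-1-j}.
\]
By Lemma \ref{lem:siu}(1), $|S_n|\lesssim n$, and $(f^n)^*\kappa=\sum_ib_{n,i}G_i$ with bounded real coefficients. So we can write
\[
\sum_ib_{n,i}[G_i]=\theta\big((f^n)^*\kappa\big)+\ddc\psi_n\qquad\text{with }|\psi_n|\lesssim1\text{ on }D.
\]
On $V$, we have $[H']+[B]=\theta(\kappa)+\ddc\psi$. The function $\psi$ is bounded from above, and $\psi-\log|v_p|$ is bounded on $V\cap D$. Define
\[
\phi:=\psi\circ f^n+S_n-\psi_n\qquad\text{on }\Cn.
\]
Properties (2) and (3) are clear. In particular, $\phi$ is finite outside a finite set and $\eta\neq0$. Moreover,
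\[
\ddc\phi=(f^n)^*([H']+[B])-\sum_ib_{n,i}[G_i]\qquad\text{on }\Cn.
\]
So the poles of $\eta$ are simple, and by \eqref{eq:area} there are $\lesssim d^n$ of them. Now (1) follows from \eqref{eq:genus}.
\end{proof}

\subsection{Holomorphic discs given by the flat metric}

Let $\D$ be the unit disc. The following proposition is the heart of the paper.

\begin{proposition}\label{prop:discs}
There are constants $C_*,\delta'>0$ with the following property. Let $\Lambda'\subset\Lambda_0$ be a compact set with $\mu(\Lambda')>\mu(\Lambda_0)/2$, and let $R,r\geq1$ be integers. Then there are a point $y$, as close to $\Lambda'$ as we wish, and a holomorphic map $\Phi$ from a neighbourhood of $\overline\D$ to $X$, such that:
\begin{enumerate}
\item $\dist(\Phi(0),y)\geq\delta'$;
\item $\dist(\Phi(z),y)\leq C_*e^{-\chi r}$ for $z\in[-1,-1/2]$;
\item $\displaystyle\int_\D\log\frac1{|z|}\ \Phi^*\omega^{(R)}\leq C_*r$.
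\end{enumerate}
\end{proposition}

\begin{proof}
We apply Proposition \ref{prop:count} with $n$ very large compared with $R$ and $r$, and we use the form $\eta$ of Lemma \ref{lem:phi}. Outside its zeros and poles, there are local coordinates $z$ with $\eta=\d z$ and ${\rm Re}\,z=\phi$. They define a flat metric on $\Cn$, see \cite{Str84}. The poles are at infinite distance, and a zero of order $m$ is a cone point of angle $2\pi(m+1)$. Distances and areas on $\Cn$ will refer to this metric. The horizontal and vertical unit flows preserve area where they are defined. The proof has four steps.

\medskip
\noindent\textit{\textbf{Step 1:} trajectories and exit times.}
\medskip

The residue of $\eta$ at $z_x$ is $1$. So a punctured neighbourhood of $z_x$ is a half-infinite cylinder of circumference $2\pi$, and the horizontal trajectories leaving $z_x$ are parametrized by a circle of length $2\pi$. Only finitely many of them run into a zero of $\eta$. Each of the other ones is a path $\gamma:\R\to\Cn$ with $\phi(\gamma(t))=t$. Let $\mathcal T$ be the set of these paths for all $x\in Q_n$, endowed with the length measure of the circles. The map
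\begin{equation}\label{eq:flow}
\mathcal T\times\R\to\Cn,\qquad(\gamma,t)\mapsto\gamma(t),
\end{equation}
is injective and sends the product measure to the area measure of its image.

Let $\gamma\in\mathcal T$ start at $z_x$, and let $i_1<\dots<i_N$ be the times attached to $x$. By \eqref{eq:nested},
\[
\Omega_n(x)\subset\Omega_{i_N}(x)\subset\dots\subset\Omega_{i_1}(x)\subset W\cap D.
\]
Let $t_l=t_l(\gamma)$ be the first time at which $\gamma$ leaves $\Omega_{i_l}(x)$. By Lemma \ref{lem:phi}(3), $|\phi|\lesssim n$ on the circle $\{|\zeta|=\delta/2\}$, which $\gamma$ crosses before time $t_N$. Together with Lemma \ref{lem:phi}(2), this gives
\begin{equation}\label{eq:times}
t_N\leq\dots\leq t_1\qquad\text{and}\qquad t_1-t_N\lesssim n.
\end{equation}
The point $f^{i_l}(\gamma(t_l))$ is on the boundary of a plaque, so it lies in $\overline D\cap\{\|v\|=\delta\}$. By \eqref{eq:nested}, the points $f^{i_l}(\gamma(t_{l+1}))$ and $f^{i_l}(z_x)$ lie in $\overline D\cap\{\|v\|\leq\delta/2\}$. We define $\delta'$ as the distance between these two compact sets.

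We consider the space $\mathcal P:=\mathcal T\times\{1,\dots,N-r\}$, with the counting measure on the second factor. Its mass satisfies
\begin{equation}\label{eq:mass}
|\mathcal P|=2\pi(N-r)\#Q_n\gtrsim nd^n.
\end{equation}

\medskip
\noindent\textit{\textbf{Step 2:} most exits are regularly spaced.}
\medskip

By the Cauchy-Schwarz inequality,
\[
\frac{\delta'^2}{t_l-t_{l+1}}\leq\int_\R\|(f^{i_l}\circ\gamma)'(t)\|^2\,\d t.
\]
As $f^i$ is holomorphic, $\|(f^i\circ\gamma)'(t)\|^2$ is the density of $\omega_i|_{\Cn}$ at $\gamma(t)$. We sum over $l$ and integrate over $\mathcal T$. By \eqref{eq:flow} and \eqref{eq:area},
\[
\int_{\mathcal P}\frac1{t_l-t_{l+1}}\lesssim\sum_{i=0}^n\int_{\Cn}\omega_i\lesssim nd^n\lesssim|\mathcal P|.
\]
On the other hand, \eqref{eq:times} gives $\sum_l(t_l-t_{l+r})\lesssim rn$ for every $\gamma$, so
\[
\int_{\mathcal P}(t_l-t_{l+r})\lesssim r|\mathcal P|.
\]
By Markov's inequality, there is a constant $C_1\geq1$, independent of $n,r,R,\Lambda'$, such that the pairs $(\gamma,l)$ with
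\begin{equation}\label{eq:spacing}
t_l-t_{l+1}\geq1/C_1\qquad\text{and}\qquad t_l-t_{l+r}\leq C_1r
\end{equation}
form a set of mass at least $\frac34|\mathcal P|$. Define $\rho:=2C_1r$.

\medskip
\noindent\textit{\textbf{Step 3:} most exits are far from the cone points.}
\medskip

Let $\mathcal N$ be the closed $(\rho+1)$-neighbourhood of the zeros of $\eta$. Each of its points is joined to a nearest zero by a straight segment. So $\mathcal N$ is covered by sectors of radius $\rho+1$ whose total angle is $\lesssim d^n$, by Lemma \ref{lem:phi}(1). Its area is $\lesssim\rho^2d^n$.

Suppose that $(\gamma,l)$ satisfies \eqref{eq:spacing} and that $\gamma(t_l)$ is within distance $\rho$ of a zero. Then $\gamma((t_l-1/C_1,t_l])\subset\mathcal N$, and these segments are pairwise disjoint. By \eqref{eq:flow}, such pairs have mass $\lesssim\rho^2d^n$. By \eqref{eq:mass}, this is less than $\frac14|\mathcal P|$ when $n$ is large.

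Let $\mathcal G$ be the set of the other pairs satisfying \eqref{eq:spacing}. We have $|\mathcal G|\gtrsim nd^n$. For $(\gamma,l)\in\mathcal G$, the exponential map of the flat metric gives a holomorphic map $e_{\gamma,l}$ from a neighbourhood of $\{|z|\leq\rho\}$ to $\Cn$, not necessarily injective, with
\[
e_{\gamma,l}^*\eta=\d z\qquad\text{and}\qquad e_{\gamma,l}(a)=\gamma(t_l+a)\quad\text{for }a\in[-\rho,\rho].
\]

\medskip
\noindent\textit{\textbf{Step 4:} choice of a disc of small area.}
\medskip

For $n/3\leq i\leq2n/3$, let $F_i$ be the density of $(f^i)^*\omega^{(R)}$ on $\Cn$. Since $n\geq3R$, \eqref{eq:area} gives $\int_{\Cn}F_i\lesssim d^n$, with a constant independent of $R$.

Fix $i$ and $b\in(-\rho,\rho)$. Consider the triples $(\gamma,l,a)$ with $(\gamma,l)\in\mathcal G$, $i_l=i$, and $a^2+b^2<\rho^2$. For each $\gamma$, at most one $l$ occurs. The map
\[
(\gamma,l,a)\mapsto e_{\gamma,l}(a+\sqrt{-1}\,b)
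\]
is the composition of $(\gamma,l,a)\mapsto\gamma(t_l+a)$ with the time $b$ map of the vertical flow. It is therefore injective and measure preserving onto its image. Using $\log(\rho/|z|)\leq\log(\rho/|{\rm Im}\,z|)$, we get
\[
\int_{\mathcal G}\int_{|z|<\rho}\log\frac\rho{|z|}\ F_{i_l}\circ e_{\gamma,l}\ \leq\ \sum_i\Big(\int_{-\rho}^\rho\log\frac\rho{|b|}\,\d b\Big)\int_{\Cn}F_i\ \lesssim\ \rho\,nd^n\ \lesssim\ r|\mathcal G|.
\]
Choose $(\gamma,l)\in\mathcal G$ for which the inner integral is $\lesssim r$. Let $z_x$ be the starting point of $\gamma$, and define
\[
\Phi(z):=f^{i_l}\big(e_{\gamma,l}(\rho z)\big)\qquad\text{and}\qquad y:=f^{i_l}(z_x).
\]
Then (3) holds, and (1) follows from Step 1. For $z\in[-1,-1/2]$, we have $t_l+\rho z\leq t_{l+r}$ by \eqref{eq:spacing}. So $\Phi(z)$ and $y$ belong to the closure of $f^{i_l}(\Omega_{i_{l+r}}(x))$, and (2) follows from \eqref{eq:shadow}. Finally, \eqref{eq:shadow} applied to $\Omega_n(x)$ shows that $y$ is within $2K\delta e^{-\chi n/3}$ of $f^{i_l}(x)\in\Lambda'$.
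\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:sesh}]
Let $h_0>0$ be the harmonic measure of the slit $[-1,-1/2]$, seen from $0$ in the slit disc. Fix an integer $M>C_*/(h_0\chi)$. Suppose that for some $R$ the set
\[
U_R:=\{y\in X:\vep(A_R,y)>M\}
\]
is non-empty.

The blow-ups of $X$ at its points are the fibres of a smooth family, namely the blow-up of $X\times X$ along the diagonal. As ampleness is a Zariski open condition, $U_R$ is Zariski open, and thus $\mu(U_R)=1$. Choose a compact set $\Lambda'\subset\Lambda_0\cap U_R$ with $\mu(\Lambda')>\mu(\Lambda_0)/2$. A positively curved metric on $A_R-M\mathcal E_y$ extends to a smooth metric on the family, which remains positively curved on the nearby fibres. By compactness, there is a constant $C'>0$ such that, for every $y$ near $\Lambda'$, we have a function $\psi_y$ on $X$ with
\[
\ddc\psi_y\geq-\omega^{(R)}\qquad\text{and}\qquad|\psi_y-M\log\dist(\cdot,y)|\leq C'.
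\]

Given $r$, let $y$ and $\Phi$ be as in Proposition \ref{prop:discs}. Let $\Psi\geq0$ be the Green potential of $\Phi^*\omega^{(R)}$ on $\D$. It satisfies $\ddc\Psi=-\Phi^*\omega^{(R)}$ and $\Psi(0)\leq C_*r$. The function $\psi_y\circ\Phi-\Psi$ is subharmonic. For a constant $C''$ independent of $r$, it is at most $C''$ on $\D$, at most $C''-M\chi r$ on the slit, and at least $-C''-C_*r$ at $0$. The two constants theorem gives
\[
-C''-C_*r\leq C''-h_0M\chi r.
\]
Letting $r$ go to infinity, we contradict the choice of $M$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

In the first two subsections, $f$ and $\mu$ satisfy the hypotheses of Theorem \ref{thm:sesh}. We construct one non-trivial fibration and study its fibres. The main theorem will then follow by induction.

\subsection{Construction of a neutral fibration}

We use the following theorem of Ein, K\"uchle, and Lazarsfeld.

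\begin{theorem}[\cite{EKL95}, Theorem 3.1]\label{thm:ekl}
Let $A$ be an ample divisor on $X$, let $\mathcal B$ be a countable union of proper subvarieties, and let $\alpha>0$. Suppose that $A^q\cdot F\geq(q\alpha)^q$ for every irreducible subvariety $F\not\subset\mathcal B$ of dimension $q\geq1$. Then $\vep(A,y)\geq\alpha$ at a very general point $y$.
\end{theorem}

\begin{lemma}\label{lem:curves}
There is an irreducible compact family $\mathcal F$ of $1$-cycles which covers $X$, whose general member is irreducible, and such that all components of its members are neutral.
\end{lemma}

\begin{proof}
The Chow variety of $1$-cycles has countably many irreducible components. Let $\mathcal B$ be the union of the loci swept out by those which do not cover $X$. By Theorems \ref{thm:sesh} and \ref{thm:ekl}, for each $R$ there is $F\not\subset\mathcal B$ of some dimension $q\geq1$ with $A_R^q\cdot F\leq M':=(k(M+1))^k$. We cut $F$ by $q-1$ general hyperplanes through a point of $F\setminus\mathcal B$. Since $A_R-H$ is ample, we obtain an irreducible curve $\Gamma_R\not\subset\mathcal B$ with $A_R\cdot\Gamma_R\leq M'$.

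These curves have bounded degree. So one irreducible component $\mathcal F$ of the Chow variety contains $\Gamma_R$ for infinitely many $R$. It covers $X$ and its general member is irreducible. Let $\Gamma$ be the numerical class of its members. For these values of $R$, the effective classes $(f^{\pm R})_*\Gamma$ have degree at most $M'$, so they form a bounded set. It follows that the numbers $\lambda^{\pm R}\,e_\lambda\cdot\Gamma$ are bounded, and $e_\lambda\cdot\Gamma=0$ when $|\lambda|\neq1$. Hence $H_j\cdot\Gamma$ is bounded for $j\in\Z$. As $H_j$ is ample, the same bound holds for each component of a member of $\mathcal F$.
\end{proof}

\begin{proposition}\label{prop:fibration}
There are projective manifolds $X'$ and $Y$, with automorphisms $f'$ and $g$ satisfying {\rm (S)}, an equivariant birational morphism $\tau:X'\to X$, and an equivariant surjective morphism $\pi:X'\to Y$ whose general fibres are connected, neutral, and of positive dimension.
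\end{proposition}

\begin{proof}
We proceed in three steps.

\medskip
\noindent\textit{\textbf{Step 1:} an invariant rational fibration.}
\medskip

For $m\geq0$, call two points $m$-equivalent if they are joined by a chain of members of the families $f^j(\mathcal F)$ with $|j|\leq m$. By Campana's theorem (\cite{Cam81}, \cite[Theorem IV.4.16]{Kol96}), a non-empty Zariski open subset of $X$ admits a proper morphism whose fibres are the $m$-equivalence classes. The general class is smooth and connected, and it has positive dimension. Choose $m$ for which this dimension is maximal. Then the general $m$-classes and $(m+1)$-classes coincide. Since $f$ maps an $m$-class into an $(m+1)$-class, it preserves this fibration.

\medskip
\noindent\textit{\textbf{Step 2:} the general fibre $F$ is neutral.}
\medskip

Otherwise, a subsequence of the classes $H_j|_F$, divided by their degrees, converges to a non-zero nef class $\alpha$ on $F$ which vanishes on all neutral curves of $F$. We show that this is impossible, following the argument of \cite[Theorem 2.4]{BCE02}.

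Fix a point $x\in F$ and an irreducible curve $\Gamma\subset F$. Each point of $\Gamma$ is joined to $x$ by a chain of neutral curves in $F$. Chains with marked junction points are parametrized by countably many varieties, so one algebraic family of such chains dominates $\Gamma$. Restricting it to a curve and resolving singularities, we get smooth projective surfaces $S_1,\dots,S_b$, fibred over a common curve and mapping to $F$. Their fibres have $\alpha$-degree zero. Each $S_i$ has two sections $s_i^-$ and $s_i^+$. The section $s_1^-$ is contracted to $x$, the sections $s_i^+$ and $s_{i+1}^-$ define the same map to $F$, and $s_b^+$ covers $\Gamma$.

Suppose $\alpha\cdot s_i^-=0$. The sum of $s_i^-$ and of a large multiple of a fibre has positive square and is orthogonal to the nef class $\alpha$. By the Hodge index theorem, $\alpha$ is zero on $S_i$. By induction on $i$, we get $\alpha\cdot\Gamma=0$. As $\Gamma$ is arbitrary, $\alpha=0$, a contradiction.

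\medskip
\noindent\textit{\textbf{Step 3:} regularization.}
\medskip

Let $Y_0$ be the closure of the set of general fibres in the Hilbert scheme of $X$. Then $f$ induces an automorphism of $Y_0$, and we check that it satisfies (S). Let ${\rm pr}:\mathcal X\to Y_0$ be the universal family. For a line bundle $L$ on $X$, let $\Theta(L)\in N^1(Y_0)$ be the class of $\det R\,{\rm pr}_*L$. Its degree on a smooth curve $T$ mapping to $Y_0$ is
\[
\chi(\mathcal X_T,L)-\chi(F,L)\,\chi(T,\mathcal O_T),
\]
where $\chi$ denotes here the Euler characteristic. This is a polynomial of degree at most $k+1$ in the numerical class of $L$, see \cite{Kle66}. So $\Theta$ extends to an equivariant polynomial map from $N^1(X)$ to $N^1(Y_0)$. Expanding it into multilinear terms, we see that $\Theta(aH)$ is a sum of eigenvectors. For $a$ large, this class is ample by the construction of the Hilbert scheme.

Let $Y$ be the functorial resolution of $Y_0$ and let $X'$ be the functorial resolution of the graph of $X\dashrightarrow Y$. By Lemma \ref{lem:modif}, the induced automorphisms satisfy (S). The map $X'\to X$ is an isomorphism near a general fibre, so the general fibres remain neutral in $X'$.
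\end{proof}

Since $\mu$ gives no mass to proper subvarieties, it has a unique lift $\mu'$ to $X'$. Define $\nu:=\pi_*\mu'$.

\begin{lemma}\label{lem:nu}
The measures $\mu'$ and $\nu$ are ergodic, hyperbolic, and Zariski dense. They have entropy $\log d=\htop(f')=\htop(g)$.
\end{lemma}

\begin{proof}
Ergodicity and Zariski density are clear. By Lemmas \ref{lem:entropy} and \ref{lem:modif},
\[
\log d=h_{\mu'}(f')=h_\nu(g)\leq\htop(g)\leq\htop(f')=\log d.
\]
Almost everywhere, $\d\tau$ is invertible and $\d\pi$ is surjective. So the derivative cocycle of $f'$ is measurably conjugate to that of $f$, and the derivative cocycle of $g$ is measurably conjugate to a quotient of it. By Poincar\'e recurrence, these conjugacies preserve Lyapunov exponents. Hence the exponents of $\mu'$ and $\nu$ are among those of $\mu$.
\end{proof}

\subsection{Dynamics along the fibres}

In this subsection, $H$ and $H_j$ denote the classes associated with $(X',f')$ as in Section \ref{sec:auto}.

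\begin{lemma}\label{lem:rc}
The general fibres of $\pi$ are rationally connected.
\end{lemma}

\begin{proof}
Let $X'\dashrightarrow T\to Y$ be the relative maximal rationally connected fibration \cite[Section IV.5]{Kol96}. By \cite{GHS03} and the deformation invariance of uniruledness, the fibres $T_y$ are smooth and not uniruled for $y$ in a non-empty Zariski open set. We have to show that they are points.

By Katok's theorem \cite{Kat80}, the support of $\mu'$ lies in the closure of the hyperbolic periodic points, which are therefore Zariski dense. Choose such a point $x$ at which $X'\dashrightarrow T$ is a submersion. We also require that $y:=\pi(x)$ belongs to the above open set and that $F:=\pi^{-1}(y)$ is smooth.

The sequence $H_j|_F$ is periodic. So an iterate of $f'$ induces an automorphism $h$ of $F$ which fixes $x$ and an ample class. The stabilizer of $x$ and of this class in ${\rm Aut}(F)$ is an algebraic group. It is linear, since it acts faithfully on jets of large order at $x$. Replacing $h$ by an iterate, we may assume that it belongs to the identity component. This component is a rational variety, so its orbits are unirational. Since $T_y$ is not uniruled, the general orbit is contracted by $F\dashrightarrow T_y$, and this map is invariant under $h$. If $\dim T_y>0$, then $1$ is an eigenvalue of $\d h_x$. This contradicts the hyperbolicity of $x$.
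\end{proof}

\begin{lemma}\label{lem:two}
The map $f$ has at least two measures of maximal entropy.
\end{lemma}

\begin{proof}
We construct two invariant probability measures on $X'$ which project to $\nu$. They have maximal entropy, and so do their images in $X$ by Lemma \ref{lem:modif}. Since $\mu'$ is the only lift of $\mu$, one of these images is different from $\mu$.

Replacing $f$ by $f^{-1}$ if necessary, we assume that $\mu'$ has a positive exponent along $\ker\d\pi$. Let $m$ be a period of the sequence $H_j$ on the smooth fibres $F_y:=\pi^{-1}(y)$. The very ample divisor $L:=H_0+\dots+H_{m-1}$ has the same class on these fibres as $me_1$, where $e_1$ is the invariant component of $H$. Let $\omega_L$ be a Fubini-Study form of $L$ and let $\theta$ be a smooth representative of $me_1$. We have $f'^*\theta=\theta+\ddc\varphi$ for a smooth function $\varphi$, whose Birkhoff sums are denoted by $\varphi_n$.

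Let $Y_1$ be a compact set of regular values of $\pi$ with $\nu(Y_1)>0$. For $y\in Y_1$, we have $\omega_L=\theta+\ddc u_y$ on $F_y$, with $u_y$ uniformly bounded. Take a $\mu'$-typical point $x$ with $y:=\pi(x)\in Y_1$. When $g^n(y)\in Y_1$,
\[
(f'^n)^*\omega_L=\theta+\ddc\big(\varphi_n+u_{g^n(y)}\circ f'^n\big)\qquad\text{on }F_y.
\]
Thus, on a fixed ball around $x$ in $F_y$, this form has a potential whose oscillation is at most $\osc_{F_y}\varphi_n+O(1)$. In the embedding given by $L$, the restriction of $f'^n$ to this ball lifts to a holomorphic vector-valued map whose norm is the exponential of this potential. By Cauchy's inequality,
\[
\log\|\d f'^n_x|_{T_xF_y}\|\leq\osc_{F_y}\varphi_n+O(1).
\]
The left-hand side grows linearly. So there are $c>0$ and, for infinitely many $n$, points $x_n,x_n'\in F_y$ with $\varphi_n(x_n)-\varphi_n(x_n')\geq cn$. Along a subsequence, the empirical measures of length $n$ of $x_n$ and $x_n'$ converge to invariant measures giving different integrals to $\varphi$. Both project to $\nu$, because the orbit of $y$ equidistributes towards $\nu$.
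\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By ergodicity, the components of the Zariski closure of $\supp(\mu)$ are permuted cyclically, and its singular locus has measure zero. So $m\mu|_Z$ is an ergodic Zariski dense measure of maximal entropy $m\log d$ of $f^m|_Z$. This automorphism satisfies (S). By Lemma \ref{lem:modif}, the same properties hold on the functorial resolution of $Z$. The lifted measure is hyperbolic, since its exponents are among those of $\mu$ for $f^m$. Hence we may assume that $Z=X$ and $m=1$.

We argue by induction on $k$. If $f$ is cohomologically hyperbolic, we take for $\pi$ the identity. Otherwise, Proposition \ref{prop:fibration} and Lemma \ref{lem:rc} give an equivariant fibration $X\dashrightarrow Y_1$ whose general fibres are neutral and rationally connected, of some dimension $q\geq1$. By Lemma \ref{lem:nu}, the induction hypothesis applies to the induced automorphism $g_1$ of $Y_1$ and to the image of $\mu$. It gives a fibration $Y_1\dashrightarrow Y$, and we let $\pi$ be the composition.

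Assertion (1) is clear. A general fibre of $\pi$ is fibred over a rationally connected variety with rationally connected fibres. It is rationally connected by \cite{GHS03}, which proves (2). Finally, the relative dynamical degrees of a fibration with neutral fibres are all equal to $1$. So the product formula of Dinh-Nguyen \cite{DN11} reads
\[
d_s(f)=\max\{d_j(g_1):\ s-q\leq j\leq s,\ 0\leq j\leq k-q\}.
\]
Therefore $f$ has exactly $q$ more maximal dynamical degrees than $g_1$, and (3) follows by induction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
We apply Theorem \ref{thm:main}. Since $g$ has positive entropy, $\dim Y>0$. If $f$ is primitive, or if $X$ is not uniruled, we must have $\dim Y=k$. Then $f$ is cohomologically hyperbolic by Theorem \ref{thm:main}(3). The last case is the contrapositive of Lemma \ref{lem:two}.
\end{proof}

\end{document}
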